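# An elementary proof of the Ma–Wang separation theorems for Taylor–Couette–Poiseuille flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Wang showed that, under a weak axial through-flow, Taylor vortices do not appear at the first bifurcation. They appear later, by boundary-layer or interior separation. We give a direct proof that uses no index theory, no structural or attractor bifurcation theorem, and no numerical eigenfunction. A change of the axial coordinate reduces the streamline pattern to the graph of a function of one variable. The shape of that graph follows from one inequality for the critical mode, $R''''>0$. The proof applies to the exact solutions, and not only to their leading terms.

## 1. Introduction

### 1.1 The model

As in [1], we use the narrow-gap equations on $M=(0,L)\times(0,1)$. Here $z$ is the axial coordinate and $r$ is the distance from the inner wall. The base flow has axial velocity $-\gamma w$, where
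$$w(r)=W_0+r(1-r),\qquad W_0\ge0 .$$
The perturbation $u=(u_z,u_r,u_\theta)$, with $\tilde u=(u_z,u_r)$ and $\operatorname{div}\tilde u=0$, satisfies
$$\dot u+(\tilde u\cdot\nabla)u=\Delta u-(\nabla p,0)+\lambda\big(0,(1-\kappa r)u_\theta,u_r\big)+\gamma\big(w\,\partial_zu+(w'u_r,0,0)\big).\tag{1}$$
On the walls $r=0,1$ we have $u=0$. At $z=0,L$ we have $u_z=\partial_zu_r=\partial_zu_\theta=0$. The Taylor number is $\lambda^2$, the ratio of the rotation rates is $1-\kappa$, and $\varepsilon=(\gamma,\kappa)$ is small. The signs are those of the dimensional equations in [1, §2.2].

Let $H$ and $V$ be the usual solenoidal $L^2$ and $H^1$ spaces, with norms $|u|$ and $\|u\|=|\nabla u|$. After the Leray projection, (1) reads
$$\dot u=\mathcal L_{\lambda,\varepsilon}u+G(u,u),\qquad \mathcal L_{\lambda,\varepsilon}=-\mathcal A+\lambda B_\kappa+\gamma T,\qquad \langle G(u,v),v\rangle=0,$$
where $\mathcal A$ is the Stokes operator. Let $\lambda_0$ be the least positive eigenvalue of the symmetric problem $\mathcal Au=\lambda B_0u$, and put $\mathcal L_0=\mathcal L_{\lambda_0,0}\le0$.

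**Standing hypothesis.** $L\ge2$, and $\lambda_0$ is simple.

In [1], $L$ is sufficiently large and avoids the values at which simplicity fails.

Let $e$ span $\ker\mathcal L_0$, with $|e|=1$. Write $\tilde u=(\psi_r,-\psi_z)$ with $\psi=0$ on $\partial M$. The Fourier modes in $z$ decouple, so $e$ has the form
$$\psi_0=R(r)\sin az,\qquad e_\theta=-\Theta(r)\cos az,\qquad a=K\pi/L,\quad K\ge1 .$$
We study the total meridional flow $(u_z-\gamma w,u_r)$. Its stream function is
$$\Psi=\psi-\gamma Q(r),\qquad Q(r)=\int_0^rw .$$

### 1.2 The theorems

A *cell* is the region between two consecutive wall-to-wall nodal curves of $\psi$, called its sides. Three patterns will occur in a cell.

* **Parallel flow.** A homeomorphism takes the streamlines to parallel segments joining the two sides.
* **Wall vortex.** There is one center. Its closed streamlines fill a region bounded by a wall segment and by one streamline, which joins two simple zeros of the wall shear $\Psi_{rr}$.
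* **Interior vortex.** There is one center and one saddle. The closed streamlines fill a homoclinic loop of the saddle. The other two separatrices run to the two sides.

In the last two patterns the stagnation points are nondegenerate, and all remaining streamlines cross the cell from side to side. "Vortex" means a wall vortex if $W_0=0$ and an interior vortex if $W_0>0$.

**Theorem 1.** There are $\varepsilon_0>0$ and $\lambda_{\max}>\lambda_0$, depending only on $L$ and $W_0$, such that the following holds for $\gamma>0$ and $|\varepsilon|<\varepsilon_0$.

**(a)** Steady states bifurcate from $0$ at some $\lambda_c=\lambda_0+O(|\varepsilon|)$. For $\lambda_c<\lambda<\lambda_{\max}$ there are two of them, $u_\pm=s_\pm\big(e+O(|s_\pm|+|\varepsilon|)\big)$ with $s_-<0<s_+$. Each has $K$ cells.

**(b)** There are thresholds $\lambda_k^\pm\in(\lambda_c,\lambda_{\max})$, $1\le k\le K$. Cell $k$ of $u_\pm$ carries parallel flow for $\lambda_c<\lambda<\lambda_k^\pm$, and exactly one vortex for $\lambda_k^\pm<\lambda<\lambda_{\max}$. Below all its thresholds, the flow is topologically equivalent to the base shear flow.

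**(c)** As $\lambda\downarrow\lambda_k^\pm$, the vortex shrinks to a point. As $\varepsilon\to0$, this point tends to $\big((k-\frac12)\frac\pi a,\ r_0\big)$ if $\pm(-1)^{k-1}>0$, and to $\big((k-\frac12)\frac\pi a,\ 1-r_0\big)$ otherwise. Here $r_0=0$ if $W_0=0$, and $0<r_0<\frac12$ if $W_0>0$.

**(d)** For a constant $C_0>0$,
$$\lambda_k^\pm-\lambda_c=C_0\gamma^2\big(1+O(|\varepsilon|)\big).$$
This delay is continuous and strictly increasing in $\gamma$. If $L$ is sufficiently large, so is $\lambda_k^\pm$ itself.

**Theorem 2.** After decreasing $\varepsilon_0$ and $\lambda_{\max}-\lambda_0$, the following also holds.

**(a)** For $0\le\lambda\le\lambda_c$, every solution has parallel flow for large $t$.

**(b)** For $\lambda_c<\lambda<\lambda_{\max}$, every solution converges to $0$, $u_+$ or $u_-$. The basins $\mathcal U_\pm$ of $u_\pm$ are open, and their union is dense in $H$. If $u(0)\in\mathcal U_\pm$ and $\lambda\ne\lambda_k^\pm$, then for large $t$ cell $k$ of $u(t)$ has the same pattern as cell $k$ of $u_\pm$.

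**(c)** Suppose also that $\lambda>\lambda_k^\pm$ and that $u(0)\in\mathcal U_\pm\cap D(\mathcal A)$ is sufficiently small in $H^3$. Then the flow is initially parallel, and cell $k$ separates at exactly one time $t_k>0$. It carries parallel flow before $t_k$ and one vortex ever after.

### 1.3 Previous work and what is new

These results are due to Ma and Wang. Theorem 1 corresponds to [1, Theorems 5.5 and 6.2], and Theorem 2 to [1, Theorems 5.6 and 6.3]. Theirs is the only proof I know. It uses:

* a perturbed attractor bifurcation theorem and a global stability theorem [2];
* boundary and interior structural bifurcation theorems based on index theory, and a structural stability theorem [3, 4];
* Chandrasekhar's numerical formula for $R$ at $a\approx3.117$ [5], from which several inequalities are obtained by computation.

Positivity of the critical mode in the Taylor problem goes back to Velte and Yudovich [6]. Local normal forms for stream functions are developed in [7].

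The new ingredients are the inequality $R''''>0$ (§2) and the reduction (6) of a whole cell to one variable (§3). With them, Theorem 1 needs only calculus, linear elliptic theory and the implicit function theorem. Theorem 2 needs two more energy inequalities and standard parabolic theory. No result of [1–4] is used.

Our statements differ from those of [1] in four respects.

1. In [1], all vortices of a branch appear simultaneously. The proof there replaces the solution by its leading term $se$, and for that field Proposition 3 below gives the same conclusion. For exact solutions simultaneity is false in general (§6.2). We therefore give one threshold, and one separation time, per cell.
2. In [1] it is left open whether one branch has vortices immediately above $\lambda_c$. We exclude this alternative and show that the delay is quadratic in $\gamma$.
3. In [1] the patterns are specified by figures. When $W_0>0$, saddles in different cells can be joined if $\Psi$ has the same value at them, as happens for the leading term. Such connections are unstable under perturbation, and we assert nothing about them.
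4. We specify a norm in Theorem 2(c), since data that are small only in $L^2$ may already contain vortices.

## 2. The critical mode

With $A=a^2-d^2/dr^2$, the problem $\mathcal Au=\lambda B_0u$ at wave number $a$ is
$$A^2R=\lambda a\Theta,\qquad A\Theta=\lambda aR,\qquad R=R'=\Theta=0\ \text{ at }r=0,1 .\tag{2}$$
Put $\bar\lambda^2=64\pi^4/3$. We first check that
$$\lambda_0^2<0.98\,\bar\lambda^2 .\tag{3}$$
The Rayleigh quotient is $\int\big((AR)^2+\Theta A\Theta\big)\big/\,2a\int R\Theta$. Take $R=\sin^2\pi r$, let $\Theta$ be the best multiple of $\sin\pi r$, and write $a=\pi x$. This gives
$$\lambda_0^2\le\tfrac{9}{32}\pi^6\,\big(2+x^2+\tfrac38x^4\big)\big(1+x^{-2}\big).$$
Since $L\ge2$, some admissible $x$ lies in $[\frac34,\frac54]$. The product of the two brackets is convex in $x^2$ and is less than $7.5$ at both endpoints. This proves (3).

Below, "even" and "odd" refer to reflection about $r=\frac12$.

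**Lemma 1.** Let $(R,\Theta)\ne0$ solve (2), with $a>0$ and $0<\lambda<\bar\lambda$. Then $R$ and $\Theta$ are even. After a common change of sign, $R,\Theta>0$ on $(0,1)$, $\Theta'(0)>0$, and
$$R''''>0\quad\text{on }[0,1].$$

*Proof. Step 1: bounds and parity.* Put $\tau=(\lambda a)^{2/3}$, so that $A^3R=\tau^3R$. By (2) and Poincaré's inequality,
$$(a^2+\pi^2)^2\int R^2\le\lambda a\int R\Theta,\qquad(a^2+\pi^2)\int\Theta^2\le\lambda a\int R\Theta .$$
Multiplying these gives $\tau\ge a^2+\pi^2$. Hence
$$\pi^2\le\tau-a^2<\tau-\tau^3/\bar\lambda^2 .$$
The last expression is at most $16\pi^2/9$ for all $\tau>0$, and at most $\pi^2$ for $\tau\ge4\pi^2$. So
$$\tau<4\pi^2,\qquad0<\tau-a^2<2\pi^2 .\tag{4}$$
The odd part of $(R,\Theta)$ also solves (2). If it were nonzero, Poincaré's inequality on the half interval would give $\tau\ge a^2+4\pi^2$. Thus $R$ and $\Theta$ are even.

*Step 2: a formula for $R''''$.* The function
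$$v=(A^2-\tau^2)R=\lambda a\Theta-\tau^2R$$
is even, vanishes at the walls, and solves $(A^2+\tau A+\tau^2)v=0$. Let $q^2=a^2+\tau e^{i\pi/3}$, with $q$ in the first quadrant. Put $x=r-\frac12$ and $\chi=\cosh qx=|\chi|e^{i\vartheta}$. The real even solutions of the equation for $v$ are $\operatorname{Im}(C\bar\chi)$ with $C\in\mathbb C$.

We have $2(\operatorname{Im}q)^2=|q^2|-\operatorname{Re}q^2\le\tau/2$, so $\operatorname{Im}q<\pi$ by (4). Also
$$\tan\vartheta=\tanh(x\operatorname{Re}q)\,\tan(x\operatorname{Im}q).$$
Therefore $\vartheta$ increases with $|x|$, from $0$ to a value $\vartheta_1<\pi/2$ at the walls. After a change of sign,
$$v=c\,|\chi|\sin(\vartheta_1-\vartheta),\qquad c\ge0 .$$
The operator $\tau^2+2a^2A$ multiplies $\bar\chi$ by $\tau(\tau-a^2+i\sqrt3\,a^2)$, whose argument $\omega$ lies in $(0,\pi/2)$. Using $R''''=(A-a^2)^2R$ and $A^3R=\tau^3R$, we obtain
$$R''''-(\tau-a^2)^2R=\tau^{-2}(\tau^2+2a^2A)v=c'|\chi|\sin(\vartheta_1-\vartheta+\omega)=:f.\tag{5}$$
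Here $c'$ is a positive multiple of $c$, and the sine is positive on $[0,1]$.

*Step 3: positivity.* Let $\mathcal G$ invert $d^4/dr^4$ on even functions, with $y=y'=0$ at the walls. If $y''''\ge0$, then $y'''$ is odd and nondecreasing. So $y'$ is concave on $[0,\frac12]$ and vanishes at both ends, which gives $y\ge0$. Thus $\mathcal G$ preserves positivity.

In $L^2$ we have $\|y''\|\ge2\pi\|y'\|\ge2\pi^2\|y\|$, so $\|\mathcal G\|\le(2\pi^2)^{-2}$. By (4) and (5),
$$R=\sum_{n\ge0}(\tau-a^2)^{2n}\,\mathcal G^{n+1}f\ \ge0 .$$
Since $R\ne0$, we have $c>0$. The claims now follow from (5) and $\lambda a\Theta=v+\tau^2R$. ∎

By (3), the lemma applies to $e$, and we fix the sign of $e$ accordingly. Then $R'$ is strictly concave on $[0,\frac12]$ and vanishes at both ends. In particular $R''(0)>0>R''(\frac12)$.

**Corollary 2.** The function $N=R'/w$ is smooth and odd on $[0,1]$.

* If $W_0=0$, then $N'<0$ on $[0,1]$. We put $r_0=0$.
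* If $W_0>0$, then $N'(0)>0$, and $N'$ has exactly two zeros, $r_0\in(0,\frac12)$ and $1-r_0$. Both are simple.

In both cases $m:=\max N=N(r_0)>0$.

*Proof.* Let $E=w'R'''+2R''$. On $[0,\frac12)$ we have $E'=w'R''''>0$, and $E(\frac12)<0$. So $E<0$ on $[0,\frac12]$, and
$$\Big(\frac{w^2N'}{w'}\Big)'=\frac{wE}{w'^2}<0\quad\text{on }(0,\tfrac12).$$
Thus $w^2N'/w'$ decreases from $W_0R''(0)$ to $-\infty$. Finally $N'(\frac12)<0$, and $N'(0)=E(0)/2<0$ when $W_0=0$. ∎

## 3. The streamlines

Let $M'=[\frac\pi{4a},L-\frac\pi{4a}]\times[0,1]$. Let $Z$ be the Banach space of $\phi\in C^3(\bar M)\cap C^5(M')$ with $\phi=0$ on $\partial M$ and $\phi_r=0$ on the walls. For a small fixed $\delta>0$, consider the open convex cone
$$\mathcal C=\{s\phi:\ s>0,\ \|\phi-\psi_0\|_Z<\delta\}.$$

The only zeros of $R$ are double zeros at the walls, so division by $R$ costs two derivatives. Hence $g=\phi/R$ is close to $\sin az$ in $C^1(\bar M)\cap C^3(M')$.

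For each $r\in[0,1]$, the function $g(\cdot,r)$ therefore has exactly $K+1$ zeros, all simple, including $0$ and $L$. Between consecutive zeros it has exactly one critical point $z_k(r)$, which is nondegenerate. The curve $z_k$ is $C^2$-close to the constant $(k-\frac12)\pi/a$. We call it the *ridge* of cell $k$.

For $\psi=\pm s\phi\in\pm\mathcal C$, define
$$N_k(r)=\frac{\psi_r(z_k(r),r)}{w(r)},\qquad m_k(\psi)=\max_{[0,1]}N_k .$$
Then $N_k/s$ is $C^2$-close to $N$ in cells where $\psi\ge0$, and to $-N$ in the others. The functional $m_k$ is positively homogeneous, and $m_k(\pm\psi_0)=m$. It is Lipschitz near $\pm\psi_0$, because nondegeneracy makes $z_k$ Lipschitz in $\phi$, uniformly in $r$.

**Proposition 3.** Let $\psi\in\pm\mathcal C$, and let $\gamma>0$ be arbitrary. Cell $k$ carries parallel flow if $m_k(\psi)<\gamma$, and exactly one vortex if $m_k(\psi)>\gamma$. Along a continuous family with $m_k\downarrow\gamma$, the vortex shrinks to the ridge point where $N_k$ is maximal. If all $m_k<\gamma$, the whole flow is topologically equivalent to the shear flow.

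*Proof.* Replacing $\psi$ by $-\psi(z,1-r)$ reflects the flow, so we may assume $\psi\ge0$ in the cell. Put
$$\rho(r)=\psi(z_k(r),r),\qquad \xi=\operatorname{sign}\big(z-z_k(r)\big)\sqrt{1-\frac{g(z,r)}{g(z_k(r),r)}}\ .$$
The map $(z,r)\mapsto(\xi,r)$ is a homeomorphism of the cell onto $[-1,1]\times[0,1]$. In these coordinates,
$$\boxed{\ \Psi=F(r)-\rho(r)\,\xi^2,\qquad F=\rho-\gamma Q,\qquad F'=w\,(N_k-\gamma).\ }\tag{6}$$
For $0<r<1$ we have $\Psi_z\ne0$ off the ridge and $\Psi_{zz}<0$ on it. So interior stagnation points correspond exactly to critical points of $F$. Their Hessian determinant is $\Psi_{zz}F''$.

*Suppose $m_k<\gamma$.* At fixed $\xi$ we have $\partial_r\Psi=w\big((1-\xi^2)N_k-\gamma\big)<0$ for $0<r<1$. So $(\xi,\Psi)$ maps the cell homeomorphically onto a rectangle and straightens the streamlines. Such rectangles fit together along common sides, which proves the last assertion as well.

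*Suppose $m_k>\gamma$.* Corollary 2 and $C^2$-closeness show that, in $(0,1)$, $F'>0$ exactly on one interval $(r_s,r_c)$. Here we use $N_k(0)=N_k(1)=0$ when $W_0>0$.

The point $r_c$ is a nondegenerate maximum of $F$, and gives a center. If $W_0=0$, then $r_s=0$. If $W_0>0$, then $r_s>0$ is a nondegenerate minimum, and gives a saddle. There are no other interior critical points. Since $F(r_s)\ge-\gamma Q(r_s)>F(1)$, there is a unique $r_b\in(r_c,1)$ with $F(r_b)=F(r_s)$.

By (6), the level set $\Psi=\ell$ consists of the two graphs
$$\xi=\pm\sqrt{(F(r)-\ell)/\rho(r)}\qquad\text{over}\qquad\{r\in(0,1):\ -\gamma Q(r)\le\ell\le F(r)\}.$$
They join where $F=\ell$, and they reach the sides where $-\gamma Q=\ell$. We can now read off all streamlines.

* Each level $F(r_s)<\ell<F(r_c)$ has one closed curve around the center, lying over part of $(r_s,r_b)$.
* If $W_0>0$, the level $F(r_s)$ is a homoclinic loop over $[r_s,r_b]$, together with two separatrices over $r<r_s$ that reach the sides.
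* If $W_0=0$, the level $0$ is one arc over $(0,r_b]$. It meets the wall at $\xi=\pm\sqrt{1-\gamma/m_k}$. These points are the two simple zeros of the wall shear $\Psi_{rr}(z,0)=(1-\xi^2)m_k-\gamma$. On the other wall, $\Psi_{rr}\ge\gamma>0$.
* Every other component of a level set joins the two sides.

Finally, $F'\le(1-\gamma/m_k)\rho'$. Inside the vortex $\rho\xi^2\le F(r)-F(r_s)$, so $\xi^2\le1-\gamma/m_k$ there. As $m_k\downarrow\gamma$, the limiting $F$ is strictly decreasing, so $r_b-r_s\to0$. The maximum point of $N_k$ lies in $[r_s,r_b]$, so the vortex shrinks as stated. ∎

For the leading term $\psi=s\psi_0$, every $m_k$ equals $|s|m$. All its vortices thus appear at $|s|=\gamma/m$. This covers the fields analysed in [1, §§5–6].

## 4. Proof of Theorem 1

**The branch.** Let $X$ be the space of fields that satisfy the boundary conditions and have $(\psi,u_\theta)\in W^{4,4}\times W^{2,4}$. Taking the curl of the first two steady equations gives a polynomial equation from $X$ to $L^4\times L^4$, with principal part $(\Delta^2\psi,\Delta u_\theta)$.

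Reflect $\psi$ oddly and $u_\theta$ evenly across $z=0,L$. The principal part becomes a Dirichlet problem on a periodic strip, so it is an isomorphism [8]. The other linear terms are compact.

Following Crandall and Rabinowitz [9], put $u=sU$ and solve
$$\mathcal L_{\lambda,\varepsilon}U+sG(U,U)=0,\qquad\langle U,e\rangle=1 .\tag{7}$$
At $(U,\lambda,s,\varepsilon)=(e,\lambda_0,0,0)$, the derivative in $(U,\lambda)$ is $(v,l)\mapsto\mathcal L_0v+lB_0e$, with $v\perp e$. It has index zero. It is injective, as one sees by pairing with $e$ and using $\langle B_0e,e\rangle>0$. The implicit function theorem gives a locally unique smooth solution $U(s,\varepsilon)$, $\lambda=\Lambda(s,\varepsilon)$. Put $\lambda_c=\Lambda(0,\varepsilon)$.

A small nonzero steady state has $\|u-\langle u,e\rangle e\|_X=o(\|u\|_X)$ as $(u,\lambda,\varepsilon)\to(0,\lambda_0,0)$, so it lies on this branch. Also, $W^{4,4}\subset C^3(\bar M)$, and local elliptic estimates bound $U$ and its parameter derivatives in every $C^j(M')$. So the stream function of $U$ is smooth in $(s,\varepsilon)$ with values in $Z$. From now on we apply $m_k$ and $\mathcal C$ to fields through their stream functions.

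**Its shape.** We claim that
$$\Lambda(s,\varepsilon)=\lambda_c+\gamma\kappa\,b(\varepsilon)\,s+c(s,\varepsilon)\,s^2,\qquad c_0:=c(0,0)>0,\tag{8}$$
with $b$ and $c$ smooth. For the linear term, it suffices to show that $\partial_s\Lambda(0,\varepsilon)$ vanishes on both axes.

If $\kappa=0$, the reflection $u\mapsto(u_z,-u_r,-u_\theta)(z,1-r)$ preserves (1) and sends $e$ to $-e$. So $\Lambda$ is even in $s$.

If $\gamma=0$, the projection $\Pi$ onto wave number $a$ commutes with the linear terms. By uniqueness, $U=\Pi U$ at $s=0$. Then $G(U,U)$ contains only the wave numbers $0$ and $2a$. Differentiate (7) in $s$ at $s=0$ and apply $\Pi$. This puts $(\Pi\partial_sU,\partial_s\Lambda)$ in the kernel of the invertible derivative, so $\partial_s\Lambda=0$.

To find the sign of $c_0$, let $h=(0,0,-(R\Theta)')\in V$. Integration by parts gives
$$\langle G(u,u),h\rangle=-\int_Mu_ru_\theta\,(R\Theta)'',\qquad\langle G(e,e),h\rangle=\frac{aL}2\int_0^1\big((R\Theta)'\big)^2>0 .\tag{9}$$
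Thus $U_1=\partial_sU(0,0)$, which satisfies $\mathcal L_0U_1=-G(e,e)$ and $U_1\perp e$, is nonzero. Pairing (7) with $U$ at $\varepsilon=0$ gives
$$c_0\langle B_0e,e\rangle=-\langle\mathcal L_0U_1,U_1\rangle>0.$$
This proves (8).

Fix $s_0>0$ so small that, for $|s|\le s_0$ and small $\varepsilon$, $\Lambda$ is strictly convex in $s$ and $U\in\mathcal C$. Fix $\lambda_{\max}\in(\lambda_0,\Lambda(s_0,0))$. For small $\varepsilon$ and $\lambda_c<\lambda<\lambda_{\max}$, the equation $\Lambda=\lambda$ has exactly two roots $s_-<0<s_+$ in $(-s_0,s_0)$. Both $|s_\pm|$ increase strictly with $\lambda$. This proves (a).

**The thresholds.** For $\pm s>0$ we have $m_k(sU)=|s|\,m_k(\pm U)$. The last factor is Lipschitz in $(s,\varepsilon)$ and equals $m$ at the origin. So, if $s_0$ was chosen small, $m_k(sU)$ increases strictly with $|s|$. It equals $\gamma$ at a single point on each side,
$$s_k^\pm=\pm\frac\gamma m\big(1+O(|\varepsilon|)\big).$$
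Put $\lambda_k^\pm=\Lambda(s_k^\pm,\varepsilon)$. By (8),
$$\lambda_k^\pm-\lambda_c=\frac{c_0}{m^2}\,\gamma^2\big(1+O(|\varepsilon|)\big)>0 .$$
Proposition 3 now gives (b) and (c).

The same Lipschitz bound shows that the difference quotients of $s_k^\pm$ in $\gamma$ are $\pm1/m+O(\varepsilon_0)$. By (8), the delay is Lipschitz in $\gamma$, with derivative $\big(2c_0/m^2+O(\varepsilon_0)\big)\gamma>0$ almost everywhere. This proves (d), except for its last sentence. That sentence follows because $\lambda_c$ increases with $\gamma$ for large $L$, a fact about the linear problem proved in §6.1. ∎

## 5. Proof of Theorem 2

After the reflection of §4, the standard two-dimensional theory applies [10, 11]. Solutions are global. At positive times, the difference of two solutions and its time derivatives are bounded in $H^2$ by the initial difference in $H$.

Treat these time derivatives as forcing terms in the elliptic estimates of §4. For data in the unit ball of $H$, this gives
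$$\|u(1)-v(1)\|_Y\le C|u(0)-v(0)|,\qquad\|u\|_Y:=\|u\|_X+\|\psi\|_{C^6(M')} .\tag{10}$$
Taking $v=0$, or a time translate of $u$, we get $\|y(t+1)\|_Y\le C|y(t)|$ for $y=u$ and $y=\dot u$, as long as $|u(t)|<1$. The map $u\mapsto\psi$ from $Y$ to $Z$ is compact.

Write $y=\sigma(y)e+y^\perp$ with $y^\perp\perp e$. Then $\langle\mathcal L_0y,y\rangle\le-c\|y^\perp\|^2$.

Let $\eta>0$ be small. If $0\le\lambda\le\lambda_0-\eta^2/2$ and $\varepsilon_0$ is small enough, the energy decays exponentially. So we may assume $|\lambda-\lambda_0|+|\varepsilon|\le\eta^2$.

**Step 1: every solution becomes small.** We shift the energy, as in the background method [12]. By (9), $\langle G(u,u),h\rangle\ge c\,\sigma(u)^2-C|u^\perp|^2$. Hence
$$\begin{aligned}\tfrac12\tfrac d{dt}|u-\eta h|^2&=\langle\mathcal L_{\lambda,\varepsilon}u,u-\eta h\rangle-\eta\langle G(u,u),h\rangle\\
&\le-c\|u^\perp\|^2-c\eta\,\sigma(u)^2+C\eta\big(\|u^\perp\|^2+\|u^\perp\|\big)+C\eta^2\big(\|u\|^2+1\big)\\
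&\le-c'\eta\,|u-\eta h|^2+C'\eta^2 .\end{aligned}$$
By (10), $\|u(t)\|_Y\le C\sqrt\eta$ for large $t$. If $u(0)$ is small, this holds for all $t\ge1$.

**Step 2: an invariant cone.** This is the cone argument from the theory of inertial manifolds [11]. At the times just described, both $y=u$ and $y=\dot u$ satisfy $\|\dot y-\mathcal L_0y\|_{V'}\le C\sqrt\eta\,\|y\|$. Therefore
$$\tfrac d{dt}|y^\perp|^2\le-c\|y^\perp\|^2+C\sqrt\eta\,\sigma^2,\qquad\big|\tfrac d{dt}\sigma^2\big|\le C\sqrt\eta\,\big(\sigma^2+\|y^\perp\|^2\big).$$
Fix $\alpha\in(0,\frac12]$ and put $D_\alpha=\alpha^2\sigma^2-|y^\perp|^2$. If $\eta$ is small in terms of $\alpha$, these inequalities have two consequences.

* While $D_\alpha\le0$, the norm $|y|$ decays exponentially.
* $\dot D_\alpha\ge-c_1D_\alpha$ and $\dot D_1\ge-c_1D_1$, with $c_1$ independent of $\alpha$. So once $D_\alpha>0$, it stays positive, and $\sigma$ keeps its sign.

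If $D_\alpha(t)>0$, then $\sigma(t+1)^2\ge D_1(t+1)\ge c|y(t)|^2$. So $y/\sigma$ at time $t+1$ is bounded in $Y$ independently of $\alpha$, and is within $\alpha$ of $e$ in $H$. By compactness we can fix $\alpha$ so that
$$D_\alpha(t)>0\quad\Longrightarrow\quad y(t+1)\in(\operatorname{sign}\sigma)\,\mathcal C .\tag{11}$$

**Step 3: convergence.** Apply Step 2 to $\dot u$. Either $|\dot u|$ decays exponentially, or eventually $\sigma(u)$ is monotone and $|\dot u|\le2|\frac d{dt}\sigma(u)|$. In both cases $\int^\infty|\dot u|\,dt<\infty$. So $u$ converges to a small steady state, in $H$ and hence in $Y$. By §4, the limit is $0$ or lies on the branch.

If $\|\psi\|_{C^2}<\gamma/2$, then $|\psi_r|<\gamma w$ in $M$. In that case $(z,\Psi)$ are global coordinates and the flow is parallel. This covers the limit $0$. For any other limit, eventually $u(t)\in\pm\mathcal C$ and $m_k(u(t))$ converges, so Proposition 3 applies.

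If $\lambda\le\lambda_c$, convexity of $\Lambda$ forces a limit on the branch to have $s_k^-<s<s_k^+$ for all $k$. This proves (a), and also (b) apart from the claims about the basins.

**Step 4: the basins.** Let $\lambda>\lambda_c$. At each steady state the linearization has one simple eigenvalue $\beta$ near $0$, and the rest of its spectrum is stable. Differentiate the steady equation along the branch and pair with the adjoint eigenvector. This gives
$$\beta=-s\,\partial_s\Lambda\,\big(\langle B_0e,e\rangle+o(1)\big)<0\quad\text{at }u_\pm .$$
So $u_\pm$ are asymptotically stable, and $\mathcal U_\pm$ are open.

At $0$, the identity $\mathcal L_{\lambda,\varepsilon}U(0,\varepsilon)=(\lambda-\lambda_c)B_\kappa U(0,\varepsilon)$ gives $\beta>0$ in the same way. The local stable manifold of $0$ is therefore a hypersurface. Its preimages under the time-$n$ maps are hypersurfaces too, because the derivatives of these maps have dense range, by backward uniqueness for the adjoint equation [10, Chapters 6–7]. These preimages cover $H\setminus(\mathcal U_+\cup\mathcal U_-)$. Baire's theorem completes (b).

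**Step 5: one separation time.** Let $\varphi=u(0)\in\mathcal U_+$ be small; the other sign is the same. For $0\le t\le1$, local well-posedness in $D(\mathcal A^{17/16})\subset C^1$ keeps $u$ small in $C^1$. So the flow is parallel on this interval.

For $t\ge1$, as long as $D_\alpha\le0$ for $u$ or for $\dot u$, the exponential decay in Step 2 gives $|u(t)|\le C|\varphi|$. Take $C|\varphi|<s_+$. Since $\sigma(u)\to s_+$, there is a least time $t_*\ge1$ after which $D_\alpha>0$ for both $u$ and $\dot u$. For the same reason, $\sigma(u)$ and $\sigma(\dot u)$ are positive after $t_*$.

By (10), $\|u\|_Y=O(|\varphi|)$ on $[1,t_*+2]$, so the flow is still parallel there. By (11), both $u$ and $\dot u$ lie in $\mathcal C$ for $t\ge t_*+2$. Thus $u(t')-u(t)\in\mathcal C$ for $t'>t\ge t_*+2$.

Adding an element of $\mathcal C$ strictly increases $m_k$. Indeed, for $\phi,\phi'$ within $\delta$ of $\psi_0$ and $s,s'>0$,
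$$m_k(s\phi+s'\phi')=(s+s')\,m_k\Big(\phi+\frac{s'}{s+s'}(\phi'-\phi)\Big)\ge m_k(s\phi)+s'(m-C\delta).$$
So $m_k(u(t))$ increases strictly, from a value $O(|\varphi|)<\gamma$ to $m_k(u_+)>\gamma$. It crosses $\gamma$ exactly once, and Proposition 3 gives (c). ∎

## 6. Two facts about the linear problem

### 6.1 For large $L$, the value $\lambda_c$ increases with $\gamma$

The reflection $z\mapsto L-z$ shows that $\lambda_c$ is even in $\gamma$. So $\partial_\gamma\lambda_c=(2c_2+O(|\varepsilon|))\gamma$ for a constant $c_2$, and it suffices to show $c_2>0$.

Choose an orthonormal basis $(f_j)$ of $V$, made of single Fourier modes, with $\mathcal A^{-1}B_0f_j=\nu_jf_j$ and $f_0$ a positive multiple of $e$. Expanding (7) at $s=\kappa=0$ to second order in $\gamma$ gives
$$\frac{c_2}{\lambda_0}=\sum_{j\ge1}\frac{-\langle Tf_0,f_j\rangle\langle Tf_j,f_0\rangle}{1-\lambda_0\nu_j}.$$
By (3), the terms with $\nu_j\le1/\bar\lambda$ have denominators at least $0.01$. By Bessel's inequality, their sum is bounded independently of $L$.

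Lemma 1 applies to every other $f_j$. Let $(R,\Theta)$ now be the profiles of $f_0$, and let $f_j$ have wave number $b$ and positive profiles $(S,\Xi)$. If $(b-a)L/\pi$ is even, the term vanishes. Otherwise
$$\langle Tf_0,f_j\rangle=\frac2{b^2-a^2}\int_0^1\Big(ab\,(wR'-w'R)S'+a^3b\,wRS+a^2w\,\Theta\,\Xi\Big)dr .$$
On $[0,\frac12)$, concavity of $R'$ makes $R'/w'$ increasing, so $R\le wR'/w'$. By symmetry, all three summands are nonnegative on $[0,1]$. Exchanging $f_0$ and $f_j$ reverses the sign of the prefactor. So each of these terms of the series is nonnegative.

Now let $L\to\infty$, and take the largest $\nu_j$ with $b=a+\pi/L$. Step 1 of Lemma 1 gives $\pi^3/\bar\lambda\le a\le2\pi$. Using $(R,\Theta)$ as a trial profile gives $0<1-\lambda_0\nu_j=O(1/L)$.

The normalization gives $\int\Theta A\Theta=\lambda_0a\int R\Theta=1/L$. Hence $\Theta\le L^{-1/2}$ and $\int R\ge cL^{-1/2}$, and likewise for $S$. The functions $w,R,S$ are even and increase on $[0,\frac12]$, so Chebyshev's integral inequality gives $\int wRS\ge c/L$.

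Since $b^2-a^2=O(1/L)$, the numerator of this term stays bounded away from zero. Thus $c_2\to+\infty$, which completes Theorem 1(d). ∎

### 6.2 The exact thresholds need not coincide

This subsection is not used above. It shows that item 1 of §1.3 is a necessary correction.

Let $W_0=0$ and $K\ge2$, and fix a small $\kappa>0$. At $s=\gamma=0$, the profiles $R,\Theta$ of $U$ solve (2) with $(1-\kappa r)\Theta$ in place of $\Theta$ in the first equation. By Lemma 1 and continuity, $\Theta>0$ on $(0,1)$. As $\gamma\to0$,
$$s_1^+/\gamma\to1/R''(0),\qquad s_2^+/\gamma\to1/R''(1).$$
We show that $R''(0)>R''(1)$. It follows that $\lambda_1^+<\lambda_2^+$ for small $\gamma$.

On $[0,\frac12]$ put $\hat R(r)=R(r)-R(1-r)$, and define $\hat\Theta$ likewise. Then
$$A\hat\Theta=\lambda a\hat R,\qquad A^2\hat R=\lambda a\Big[(1-\tfrac\kappa2)\hat\Theta+\kappa(\tfrac12-r)\big(\Theta(r)+\Theta(1-r)\big)\Big].$$
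Both functions vanish at $0$ and $\frac12$, and $\hat R'(0)=\hat R''(\frac12)=0$.

Suppose $y$ satisfies the boundary conditions of $\hat R$ and $0\not\equiv A^2y\ge0$. The function $Ay$ vanishes at $\frac12$ and is orthogonal to $\sinh a(\frac12-r)$. By the maximum principle, it is negative on an initial interval $[0,r')$ and nonnegative afterwards. Hence $y''(0)>0$. Also $y\ge0$, on $[0,r']$ by integrating from $0$, and on $[r',\frac12]$ by the maximum principle.

So both inverse operators in the system preserve positivity. Its Neumann series converges, because $\lambda^2a^2<(a^2+4\pi^2)^3$ by (4). Therefore $\hat\Theta\ge0$ and $0\not\equiv A^2\hat R\ge0$. This gives $\hat R''(0)>0$, as required. ∎

## References

1. T. Ma and S. Wang, *Boundary-layer and interior separations in the Taylor–Couette–Poiseuille flow*, arXiv:math-ph/0701073. Numbering refers to this version.
2. T. Ma and S. Wang, *Bifurcation Theory and Applications*, World Scientific, 2005.
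3. T. Ma and S. Wang, *Geometric Theory of Incompressible Flows with Applications to Fluid Dynamics*, AMS, 2005.
4. M. Ghil, T. Ma and S. Wang, *Structural bifurcation of 2-D nondivergent flows with Dirichlet boundary conditions: applications to boundary-layer separation*, SIAM J. Appl. Math. 65 (2005).
5. S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability*, Oxford, 1961.
6. W. Velte, *Stabilität und Verzweigung stationärer Lösungen der Navier–Stokesschen Gleichungen beim Taylorproblem*, Arch. Rational Mech. Anal. 22 (1966); V. I. Yudovich, *Secondary flows and fluid instability between rotating cylinders*, J. Appl. Math. Mech. 30 (1966).
7. M. Brøns and J. N. Hartnack, *Streamline topologies near simple degenerate critical points in two-dimensional flow away from boundaries*, Phys. Fluids 11 (1999).
8. S. Agmon, A. Douglis and L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I*, Comm. Pure Appl. Math. 12 (1959).
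9. M. G. Crandall and P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971).
10. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
11. R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997.
12. C. R. Doering and P. Constantin, *Energy dissipation in shear driven turbulence*, Phys. Rev. Lett. 69 (1992).
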